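\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\sh}{\widehat{s}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\one}{\mathbf{1}}

\title{\scshape Slope heuristics and V-fold model selection\\
for general linear models in heteroscedastic regression:\\ sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the selection of least-squares estimators in regression with random
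design and heteroscedastic noise, without assuming that the models have any
particular basis. Under a Lindeberg condition on their leverage functions, which
for the usual models only says that the dimension is $o(n)$, the slope heuristics
and a data-driven penalty are optimal to first order, provided that the selected
estimator is truncated. Without truncation there is a sharp threshold. For
$n^{\alpha}$ models with leverage at most $\kappa n/\ln n$, the slope heuristics
is optimal if $\kappa<1/(1+\alpha)$, and $V$-fold penalization is optimal if in
addition $\kappa<1-1/V$. Counterexamples show that neither constant can be
increased. The number of folds may grow arbitrarily, up to leave-one-out. A main
tool is a comparison of the true and empirical norms on a truncated linear space,
with a remainder of smaller order than the dimension divided by $n$.
\end{abstract}

\noindent\textit{Key words and phrases---} Model selection, minimal penalty,
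cross-validation, random design, heteroscedastic noise, leverage.

\section*{Introduction}

Our aim is to find how large, and how general, linear models can be before the
slope heuristics and $V$-fold procedures cease to satisfy oracle inequalities
with leading constant tending to one. The design is random, the noise is
heteroscedastic, and the loss is integrated with respect to the law of the design.

The slope heuristics of Birg\'e and Massart \cite{BM} asserts that there is a
minimal amount of penalization, and that twice this amount is optimal; see the
survey \cite{Asurvey}. In our setting it was proved for histograms by Arlot and
Massart \cite{AM} and for piecewise polynomials by Saumard \cite{S13}. The most
general result we know is that of Navarro and Saumard \cite{NS}. It covers models
of dimension $O(n/(\ln n)^2)$ having a \emph{strongly localized basis}, with
bounded data and polynomially decreasing bias. Localization serves there to prove
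consistency in sup-norm, and it excludes trigonometric polynomials. For these,
and for sup-norm balls of similar spaces, Saumard \cite{S18,S17} later proved
concentration of the excess risk on a single model, up to dimension
$\sqrt n/\ln n$.

$V$-fold penalization is due to Arlot \cite{A08}, who proved its optimality for
histograms, the leave-one-out case being treated in \cite{A09}. It is extended in
\cite{NS} to strongly localized bases, for bounded $V$. Bounds valid for all $V$
are known in density estimation \cite{AL}. For general series estimators, the
classical optimality theorems of Li \cite{Li} and Andrews \cite{And} concern the
loss at the design points. Hansen \cite{Han} gave an asymptotic version for
leave-one-out and the integrated risk, under growth conditions on the sieve. The
oracle inequalities of Baraud \cite{Bar} hold for random design, but their
leading constant does not tend to one.

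We obtain the following results.
\begin{itemize}
\item The slope heuristics holds for arbitrary linear models satisfying a
Lindeberg condition, once the final estimator is truncated (Theorems \ref{min}
and \ref{opt}). For the usual models, localized or not, all dimensions $o(n)$ are
allowed. The oracle inequality needs no assumption on the decay of the bias, and
the noise is only sub-Gaussian.
\item Without truncation, we prove optimality of the slope heuristics and of
$V$-fold penalization up to explicit multiples of $n/\ln n$, with no upper bound
on $V$ (Theorems \ref{raw} and \ref{vf}). Under the assumptions of \cite{NS}, the
error terms are also smaller than in that paper.
\item These multiples are the best possible, and the Lindeberg condition cannot
be replaced by smallness of the Lindeberg ratio (Theorem \ref{neg}). In
particular, the natural guess that the untruncated procedures are optimal
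whenever the dimensions are $o(n)$ is false. It becomes true if the oracle risk
is $o(1/\ln n)$ (Corollary \ref{cor}).
\item We compare the true and empirical norms, uniformly over a truncated linear
space of dimension $D$, with a remainder $o(D/n)$ (Theorem \ref{norm}). This
holds even when the empirical Gram matrix is singular.
\end{itemize}

Section \ref{s1} fixes the framework and Section \ref{s2} introduces leverage
functions. Sections \ref{s3} and \ref{s4} deal with the slope heuristics and with
$V$-fold procedures. Results on a single model are in Section \ref{s5},
counterexamples in Section \ref{s6}, and proofs in Section \ref{s7} and the
Appendix.

\section{Statistical framework}\label{s1}

Let $(X_i,Y_i)_{i\le n}$ be independent copies of a pair
$(X,Y)\in\mathcal X\times\mathbb R$ with law $P$, and let $P_n$ be their empirical
measure. Write
\[
Y=s_*(X)+\zeta,\qquad \E[\zeta\mid X]=0,\qquad \E[\zeta^2\mid X]=\sigma^2(X).
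\]
Let $\|\cdot\|_2$ be the norm of $L_2(P^X)$, $\ell(s,t)=\|s-t\|_2^2$ and
$\gamma(s)(x,y)=(y-s(x))^2$. A model $m$ is the span of $D_m\ge1$ functions
$\varphi_1,\dots,\varphi_{D_m}$ that are orthonormal in $L_2(P^X)$. The projection
of $s_*$ onto $m$ is $s_m$, and $\sh_m$ is \emph{any} measurable minimizer of
$P_n\gamma$ on $m$. The bias and the true and empirical excess risks are
\[
B_m=\ell(s_*,s_m),\qquad p_1(m)=\ell(s_m,\sh_m),\qquad
p_2(m)=P_n(\gamma(s_m)-\gamma(\sh_m)),
\]
so that $\ell(s_*,\sh_m)=B_m+p_1(m)$. Given a finite collection $\M$, a possibly
random penalty selects
\[
\mh\in\arg\min_{m\in\M}\crit(m),\qquad
\crit(m)=P_n(\gamma(\sh_m)-\gamma(s_*))+\pen(m).
\]
The term $P_n\gamma(s_*)$ has no effect on $\mh$. As in \cite{NS}, the benchmark
is the oracle loss $\inf_{m\in\M}\ell(s_*,\sh_m)$. Both $P$ and $\M$ may depend
on $n$.

The letters $L$ and $n_0$ denote positive constants that may change from line to
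line. They depend only on the constants in the assumptions and on the parameters
fixed at the start of a statement; $n_0$ may also depend on the speed of any
assumed convergence. They never depend on $m$, $n$ or the number of folds.

\section{Leverage functions}\label{s2}

\subsection{Definition}

The \emph{leverage function} of $m$, or inverse Christoffel function, is
\[
\Phi_m(x)=\sum_{k=1}^{D_m}\varphi_k(x)^2=\sup\{s(x)^2:\ s\in m,\ \|s\|_2\le1\}.
\]
It does not depend on the basis, and $P\Phi_m=D_m$. We set
\[
K_m=\|\Phi_m\|_\infty,\qquad
\Lambda_m=P\Big[\Phi_m\min\Big(1,\frac{\Phi_m}{n}\Big)\Big],\qquad
v_m=\frac{P(\sigma^2\Phi_m)}{n},\qquad R_m=B_m+v_m .
\]
The role of $K_m$ in the stability of least squares was identified by Cohen,
Davenport and Leviatan \cite{CDL}. We call $\Lambda_m/D_m$ the \emph{Lindeberg
ratio}. It is at most $\min(1,K_m/n)$. Conversely, $D_m\le tn+\Lambda_m/t$ for
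$0<t\le1$, so a ratio at most $\lambda\le1/2$ forces $D_m\le4\lambda n$.

\subsection{Examples}

Suppose that the functions $\Phi_m/D_m$ are uniformly integrable. For every $t>0$,
\[
\Lambda_m/D_m\le tD_m/n+P\big[(\Phi_m/D_m)\one_{\Phi_m>tD_m}\big].
\]
Hence the Lindeberg ratio tends to zero \emph{if and only if} $D_m=o(n)$.

This applies whenever $K_m\le LD_m$. That bound holds for all localized bases,
and so for strongly localized ones \cite[Proposition 2.1]{NS}. It also holds for
trigonometric polynomials with any set of frequencies, if the design density is
bounded below. Uniform integrability is strictly weaker. For algebraic polynomials
of degree less than $D_m$ under the uniform law on $[-1,1]$ we have $K_m=D_m^2$,
but $\Phi_m(x)\le LD_m(1-x^2)^{-1/2}$ by Bernstein's bound on Legendre
polynomials.

\section{The slope heuristics}\label{s3}

\subsection{Principles}

One has to find a penalty $\pen_{\min}$ with three properties: smaller penalties
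overfit, larger multiples of it give an oracle inequality, and $2\pen_{\min}$
gives the leading constant one. The candidate of \cite{AM,NS} is $\E p_2(m)$. We
also use the explicit quantity $v_m$. It equals $P(\sigma^2)D_m/n$ when $\sigma$
or $\Phi_m$ is constant. In particular, for trigonometric polynomials of given
degree under a uniform design, it is linear in the dimension whatever the noise
level. In Theorems \ref{min} and \ref{raw}, $\pen_{\min}(m)$ stands for either
$v_m$ or $\E p_2(m)$.

\subsection{Assumptions and comments}

We denote by (\textbf{H}) the following four assumptions.
\begin{description}
\item[(P1)] $\card(\M)\le c_{\mathcal M}n^\alpha$, where $c_{\mathcal M},\alpha>0$.
\item[(Ag)] $\|s_*\|_\infty\le A$ and $\E[\exp(\zeta^2/A^2)\mid X]\le2$.
\item[(Av)] $nv_m\ge\sigma_{\min}^2D_m$ for all $m\in\M$, where $\sigma_{\min}>0$.
\item[(Al)] $\lambda_n:=\max_{m\in\M}\Lambda_m/D_m\to0$.
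\end{description}
Some results use the following strengthening of (\textbf{Al}).
\begin{description}
\item[(K$_\kappa$)] $\overline K_n:=\max_{m\in\M}K_m\le\kappa n/\ln n$.
\end{description}
The projections need not be uniformly bounded. Their size enters the remainders
through
\[
r_m=(1+\|s_m\|_\infty^2)\frac{\ln n}{n},\qquad \bar r_n=\max_{m\in\M}r_m .
\]
For trigonometric polynomials of given degree under a uniform design, the bound
on the Lebesgue constants gives $\bar r_n\le L(\ln n)^3/n$.

The assumptions (\textbf{SA}) of \cite{NS} imply (\textbf{H}), with
$\overline K_n\le Ln/(\ln n)^2$ and $\bar r_n\le L\ln n/n$. They therefore imply
(\textbf{K}$_\kappa$) for every $\kappa>0$ and $n$ large.

\subsection{Statement of the theorems}

We begin with penalties that are too small.

\begin{thrm}\label{min}
Assume \textup{(\textbf{H})}, and fix $\rho\in[0,1)$ and $\epsilon>0$. Let
$m_1\in\M$ satisfy $B_{m_1}+r_{m_1}=o(D_{m_1}/n)$. For $n\ge n_0$, with
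probability at least $1-n^{-2}$, every nonnegative penalty with
$\pen(m_1)\le\rho\pen_{\min}(m_1)$ gives
\[
\min\{v_{\mh},\ \ell(s_*,\sh_{\mh})\}\ge(1-\rho-\epsilon)v_{m_1}.
\]
\end{thrm}

Since $\sigma_{\min}^2D_m\le nv_m\le A^2D_m$, bounds on $v_{\mh}$ are bounds on
the selected dimension.

Let $Ts=\max(-A,\min(s,A))$; computing it requires a known valid constant $A$.
Let $h_i(m)$ be the diagonal entries of the hat matrix of $m$, that is, of the
orthogonal projector of $\mathbb R^n$ onto $\{(s(X_i))_i:s\in m\}$. When the shape
of $v_m$ is unknown, one can use
\[
\pen_{\rm lev}(m)=\frac2n\sum_{i=1}^nh_i(m)\big(Y_i-T\sh_m(X_i)\big)^2 .
\]
This is a variant of the heteroscedasticity-robust $C_p$ penalties of
\cite{And,LO}.

\begin{thrm}\label{opt}
Assume \textup{(\textbf{H})}, and fix $\delta\in[0,1)$ and $\epsilon>0$. For
$n\ge n_0$, with probability at least $1-n^{-2}$, every penalty with
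$|\pen(m)-2v_m|\le\delta v_m$ on $\M$ gives
\[
\max\{v_{\mh},\ \ell(s_*,T\sh_{\mh})\}\le\inf_{m\in\M}
\Big\{\Big(\frac{1+\delta}{1-\delta}+\epsilon\Big)
\min\{\ell(s_*,\sh_m),R_m\}+Lr_m\Big\}.
\]
The same inequality holds for $\pen_{\rm lev}$, with $\delta=0$.
\end{thrm}

Thus, when the collection contains a large model of small bias, the selected
dimension jumps at the penalty $v_m$, and $2v_m$ is optimal. Truncation can be
dispensed with below an explicit threshold. Put
\[
\pi_n=n^{-2}+L\exp\big(-n/(L\overline K_n)\big).
\]
Under (\textbf{K}$_\kappa$) this tends to zero polynomially fast. It is
eventually at most $2n^{-2}$ if $\overline K_n=o(n/\ln n)$.

\begin{thrm}\label{raw}
Assume \textup{(\textbf{H})} and \textup{(\textbf{K}$_\kappa$)} with
$\kappa<1/(1+\alpha)$, and fix $\delta_0\in[0,1)$. For $n\ge n_0$, the following
holds with probability at least $1-\pi_n$. If $\delta\in[0,\delta_0]$, $u\ge0$ and
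\[
|\pen(m)-2\pen_{\min}(m)|\le\delta\big(B_m+\pen_{\min}(m)\big)+u
\quad\text{for all }m\in\M,
\]
then, for all $\theta\in[(\overline K_n/n)^{1/2},1/L]$,
\[
\ell(s_*,\sh_{\mh})\le\Big(\frac{1+\delta}{1-\delta}+L\theta\Big)
\inf_{m\in\M}\ell(s_*,\sh_m)+L\Big(\frac{\bar r_n}{\theta}+u\Big).
\]
\end{thrm}

Under (\textbf{SA}) we may take $\theta$ of order $1/\ln n$. The penalty
$2\E p_2(m)$ then has leading constant $1+L/\ln n$ and remainder $L(\ln n)^2/n$.
The corresponding terms in \cite[Theorem 3.2]{NS} are $1+L(\ln n)^{-1/4}$ and
$L(\ln n)^3/n$.

\section{V-fold model selection}\label{s4}

Let $I_1,\dots,I_V$ be a fixed partition of $\{1,\dots,n\}$ into blocks of size
$n/V$, where $2\le V\le n$. Let $P_n^{(j)}$ and $P_n^{(-j)}$ be the empirical
measures of $I_j$ and of its complement, and let $\sh_m^{(-j)}$ be any minimizer
of $P_n^{(-j)}\gamma$ on $m$.

\subsection{Classical V-fold cross-validation}

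This procedure selects a minimizer $\mh_{\rm CV}$ of
$V^{-1}\sum_jP_n^{(j)}\gamma(\sh_m^{(-j)})$.

\begin{thrm}\label{cv}
Fix an integer $V_0\ge2$. Assume \textup{(\textbf{H})} and
\textup{(\textbf{K}$_\kappa$)} with
\begin{equation}\label{thr}
\kappa<\min\Big\{\frac1{1+\alpha},\ 1-\frac1{V_0}\Big\}.
\end{equation}
Let $n\ge n_0$ and $V_0\le V\le n$. With probability at least $1-\pi_n$, for all
$\theta\in[(\overline K_n/n)^{1/2},1/L]$,
\[
\ell(s_*,\sh_{\mh_{\rm CV}})\le(1+L\theta)\inf_{m\in\M}
\Big\{B_m+\frac{V}{V-1}v_m\Big\}+\frac{L\bar r_n}{\theta}.
\]
The infimum may be replaced by $\frac V{V-1}\inf_{m\in\M}\ell(s_*,\sh_m)$.
\end{thrm}

So the leading constant tends to one whenever $V\to\infty$, at any speed.

\subsection{V-fold penalization}

Let $\mh_{\rm VF}$ be the model selected with Arlot's penalty
\[
\pen_{\rm VF}(m)=\frac{V-1}{V}\sum_{j=1}^V\big(P_n-P_n^{(-j)}\big)\gamma(\sh_m^{(-j)}).
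\]

\begin{thrm}\label{vf}
Under the assumptions of Theorem \ref{cv}, with probability at least $1-\pi_n$
and for the same values of $\theta$,
\[
\ell(s_*,\sh_{\mh_{\rm VF}})\le(1+L\theta)\inf_{m\in\M}\ell(s_*,\sh_m)
+\frac{L\bar r_n}{\theta}.
\]
\end{thrm}

Under (\textbf{SA}) this gives $1+L/\ln n$ and $L(\ln n)^2/n$ for every $V$.
Theorem 4.2 of \cite{NS} gives $1+L/\sqrt{\ln n}$ and $L(\ln n)^3/n$ for bounded
$V$. If some model has a small risk, the threshold disappears.

\begin{crllr}\label{cor}
Assume \textup{(\textbf{P1})}, \textup{(\textbf{Ag})}, \textup{(\textbf{Av})},
$K_m\le c_KD_m$ on $\M$, and $\max_mD_m=o(n)$. Assume also that
$R_*:=\min_mR_m+\bar r_n=o(1/\ln n)$. Let the penalty be $2v_m$, $2\E p_2(m)$, or
$\pen_{\rm VF}$ with any $V$. For $n\ge n_0$, with probability at least
$1-Ln^{-2}$,
\[
\ell(s_*,\sh_{\mh})\le\inf_{m\in\M}\ell(s_*,\sh_m)
+L\big(R_*^{3/2}+\sqrt{R_*\bar r_n}\big).
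\]
\end{crllr}

Under (\textbf{SA}), $R_*$ is polynomially small, so the corollary applies. If
$R_*$ is of order $n^{-\beta}$ with $0<\beta<1$, the relative error is then
polynomially small too.

\section{Excess risks' concentration}\label{s5}

\subsection{General linear models}

For $x\ge1$ put $\Delta_m=\sqrt{D_m(\Lambda_m+x)}+x$. The lower bound below holds
for every linear model.

\begin{thrm}\label{conc}
Assume \textup{(\textbf{Ag})} and fix $c\in(0,1)$. For every model $m$ and every
$x\ge1$, with probability at least $1-Le^{-x}$,
\[
\min\{p_1(m),p_2(m)\}\ge v_m-L\Delta_m/n .
\]
With probability at least $1-Le^{-x}-D_me^{-cn/K_m}$,
\[
\max\{p_1(m),p_2(m)\}\le v_m+\frac Ln\Big[\Delta_m+K_mB_m
+(1+\|s_m\|_\infty^2)\Big(x+\frac{x^2K_m}{n}\Big)\Big].
\]
\end{thrm}

\subsection{Comparison of norms after truncation}

When $K_m$ exceeds $n/\ln n$, a nonzero function of $m$ may vanish on the whole
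sample. The next result takes the place of a lower bound on the Gram matrix.

\begin{thrm}\label{norm}
Let $\|s_*\|_\infty\le A$ and $\eta\in(0,1]$. There is a constant $L_\eta$,
depending only on $\eta$, with the following property. For every model $m$, every
$n\ge3$ and every $x\ge\ln n$, with probability at least $1-Le^{-x}$,
\[
\ell(s_*,Ts)\le(1+\eta)P_n(s-s_*)^2+L_\eta A^2\,\frac{\Lambda_m+x}{n}
\qquad\text{for all }s\in m .
\]
\end{thrm}

Covering arguments give such a bound with a remainder of order $D_m\ln n/n$
\cite[Chapter 11]{GKKW}. Leave-one-out arguments give the order $D_m/n$ for the
expected excess risk of truncated least squares \cite{MVZ}. A remainder of order
$D_m/n$ is comparable to $v_m$ and would still spoil the leading constant, whereas
$\Lambda_m/n=o(v_m)$ under (\textbf{H}).

Our proof combines two known devices: the forward and reverse martingales of
Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy \cite{ACSZ}, and PAC-Bayesian
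Gaussian smoothing as in Audibert and Catoni \cite{AC} and Oliveira \cite{Ol}. The
smoothing is done in the geometry of a small part of the sample.

\section{Counterexamples}\label{s6}

In all the examples $\zeta$ is a uniform sign independent of $X$, $A=2$,
$\|s_m\|_\infty\le1$, and (\textbf{P1}), (\textbf{Ag}), (\textbf{Av}) hold.

\begin{thrm}\label{neg}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] Let $\kappa>1/(1+\alpha)$. There is an example satisfying
\textup{(\textbf{K}$_\kappa$)} and $K_m=D_m$ in which the oracle loss is at most
$1+o_\PP(1)$, while $\ell(s_*,\sh_{\mh})\to\infty$ in probability for both
penalties $2v_m$ and $2\E p_2(m)$.
\item[(ii)] Fix $V\ge2$, $C>1$ and $\kappa>\min\{1/(1+\alpha),1-1/V\}$. There is
an example satisfying \textup{(\textbf{K}$_\kappa$)} and $K_m=D_m$ in which, with
probability tending to one, both $V$-fold procedures give
$\ell(s_*,\sh_{\mh})\ge\max\{1,C\inf_m\ell(s_*,\sh_m)\}$.
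\item[(iii)] Let $c>0$ be small enough, and let $D_n\le cn$ be integers with
$D_n/\ln n\to\infty$. There is an example with two models of dimension at most
$D_n$ and $\lambda_n\le c$ in which, with probability tending to one, the penalty
$2v_m$ gives $\ell(s_*,T\sh_{\mh})\ge(1+c/3)\inf_m\ell(s_*,\sh_m)$. Moreover,
$\bar r_n$ is negligible compared with the oracle loss.
\end{enumerate}
\end{thrm}

We do not settle the case where $\kappa$ equals its threshold. Nor do we study
$V$-fold procedures in which the estimators are truncated inside the criterion.

\section{Proofs}\label{s7}

Section \ref{p5} uses only the Appendix, and the other proofs use both. When a
model is fixed we drop the index $m$, and we identify a function with the vector
of its values at $X_1,\dots,X_n$. Let
\[
U=\big(\varphi_k(X_i)/\sqrt n\big)_{i\le n,\,k\le D},\qquad G=U^\top U,\qquad
\Sigma=\diag(\sigma^2(X_i)).
\]
The hat matrix $H$ projects onto the range of $U$, and $h_i=H_{ii}$. Put
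\[
b=s_*-s_m,\qquad a=(I-H)s_*=(I-H)b,\qquad \Rh=|a|^2/n+v .
\]
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$,
$\|\cdot\|_1$ for the operator, Frobenius and trace norms. Note that
$\|\Sigma\|\le A^2$ and $\Lambda+x\le\Delta$.

``W.h.p.'' means with probability at least $1-Le^{-x}$. Except in Section
\ref{p5} and the Appendix, $x=(\alpha+3)\ln n$. For $n\ge n_0$, a bounded number
of w.h.p.\ statements then hold on all of $\M$ with probability at least
$1-n^{-2}$.

\subsection{Proofs related to the slope heuristics}

We have
\[
nP_n(\gamma(\sh)-\gamma(s_*))=|a|^2+2a^\top\zeta-\zeta^\top H\zeta,\qquad
nP_n(\sh-s_*)^2=|a|^2+\zeta^\top H\zeta .
\]
By Lemmas \ref{design}(b) and \ref{quad} and the sub-Gaussian bound on
$a^\top\zeta$, w.h.p.,
\begin{equation}\label{e1}
\big|P_n(\gamma(\sh)-\gamma(s_*))+2v-\Rh\big|+\big|P_n(\sh-s_*)^2-\Rh\big|
\le L(|a|\sqrt x+\Delta)/n .
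\end{equation}
Bernstein's inequality for $|b|^2=|a|^2+|Hb|^2$ gives, w.h.p.,
\begin{equation}\label{e2}
\big|(|a|^2+|Hb|^2)/n-B\big|\le L(\sqrt{Br}+r).
\end{equation}
Next, $n\E p_2=\E\tr(H\Sigma)+\E|Hb|^2$, and both $\tr(H\Sigma)$ and $nv$ lie in
$[0,A^2D]$. As $D\le n\le e^x$, Lemma \ref{design}(b) yields
\begin{equation}\label{e3}
\big|\E p_2-v-\E|Hb|^2/n\big|\le L\Delta/n,\qquad\text{where }0\le\E|Hb|^2/n\le B .
\end{equation}

Under (\textbf{H}) we have $\Delta_m\le\sqrt{\lambda_n}D_m+\sqrt{D_mx}+x$ and
$D_m\le Lnv_m$. So any fixed multiple of $\Delta_m/n$, or of $\Lambda_m/n$, is at
most $\eta v_m+L_\eta x/n$ once $n\ge n_0(\eta)$. Combine this with \eqref{e1},
\eqref{e2} and Theorems \ref{conc} and \ref{norm}. For each fixed $\eta>0$ and
$n\ge n_0$, with probability at least $1-n^{-2}$, all $m\in\M$ satisfy
\begin{gather}
\big|\crit(m)-\Rh_m-(\pen(m)-2v_m)\big|\le\eta\Rh_m+L_\eta x/n,\label{e4}\\
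\ell(s_*,T\sh_m)\le(1+\eta)\Rh_m+L_\eta x/n,\label{e5}\\
\ell(s_*,\sh_m)\ge(1-\eta)R_m-L_\eta x/n,\qquad
\Rh_m\le(1+\eta)R_m+L_\eta r_m.\label{e6}
\end{gather}

\begin{proof}[Proof of Theorem \ref{min}]
By \eqref{e3}, $\pen_{\min}(m_1)=(1+o(1))v_{m_1}$. Hence \eqref{e4} and \eqref{e6}
give $\crit(m_1)\le(\rho-1+3\eta+o(1))v_{m_1}$ for $\eta<1$. Since $\pen\ge0$ and
$\Rh_m\ge v_m$, \eqref{e4} also gives
$\crit(\mh)\ge-(1+\eta)v_{\mh}-L_\eta x/n$. Now $\crit(\mh)\le\crit(m_1)$ and
$x/n=o(v_{m_1})$. Taking $\eta$ small bounds $v_{\mh}$ from below, and \eqref{e6}
then bounds the loss.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
By \eqref{e4} and $v_m\le\Rh_m$, every $m\in\M$ satisfies
\[
(1-\delta-\eta)\Rh_{\mh}\le(1+\delta+\eta)\Rh_m+L_\eta x/n .
\]
Apply \eqref{e5} and $v_{\mh}\le\Rh_{\mh}$ on the left and \eqref{e6} on the
right, and take $\eta$ small.

For $\pen_{\rm lev}$, let $z=s_*-T\sh$. Then $|z_i|\le2A$ and
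$|z|^2\le nP_n(\sh-s_*)^2$. The Cauchy--Schwarz inequality gives
$\sum h_iz_i^2\le2A|z|(\sum h_i^2)^{1/2}$, so
\[
\Big|\sum h_i(\zeta_i+z_i)^2-\sum h_i\zeta_i^2\Big|
\le\eta\sum h_i\zeta_i^2+\frac2\eta\sum h_iz_i^2
\le\eta\sum h_i\zeta_i^2+\eta|z|^2+\frac{4A^2}{\eta^3}\sum h_i^2 .
\]
Lemma \ref{design} and Lemma \ref{quad} with $Q=\diag(h_i)$ show that w.h.p.\
$|\sum h_i\zeta_i^2-nv|\le L\Delta$ and $\sum h_i^2\le L(\Lambda+x)$. With
\eqref{e1} we get $|\pen_{\rm lev}(m)-2v_m|\le L\eta\Rh_m+L_\eta x/n$, where $L$
does not depend on $\eta$. The preceding argument now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raw}]
First consider one model with $K\le\kappa n/\ln n$, where $\kappa<c<1$. Then
$D\le n\le e^{\kappa n/K}$ and $xK/n\le L$. Put
\[
\varepsilon_m=\sqrt{K_m/n}\,R_m+\sqrt{R_mr_m}+r_m .
\]
We have $\varepsilon_m\le2(\theta R_m+r_m/\theta)$ for
$\sqrt{K_m/n}\le\theta\le1$. Also $\Delta/n\le L\varepsilon$, by (\textbf{Av}) and
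$\Lambda\le KD/n$.

Take $g$ from Lemma \ref{gram}. On $\{G\succeq gI\}$ we have
$H\preceq UU^\top/g$, so that lemma gives $|Hb|^2/n\le L\varepsilon$ w.h.p. By
\eqref{e1}, \eqref{e2} and Theorem \ref{conc}, outside an event of probability
$Le^{-x}+Lne^{-cn/K}$,
\begin{equation}\label{e7}
\big|\crit(m)-R_m-(\pen(m)-2v_m)\big|+\big|\ell(s_*,\sh_m)-R_m\big|
\le L\varepsilon_m .
\end{equation}
Moreover $\PP(G\not\succeq gI)\le e^{-(c-\kappa)n/K}\le LK/n$, while
$\E|U^\top b|^2\le KB$ and $\E(|b|^2/n)^2\le B^2+LBr$. Splitting on
$\{G\succeq gI\}$ and using the Cauchy--Schwarz inequality gives
$\E|Hb|^2/n\le L\varepsilon$. By \eqref{e3},
\begin{equation}\label{e8}
|\E p_2(m)-v_m|\le L\varepsilon_m .
\end{equation}

Now choose $c\in((1+\alpha)\kappa,1)$. Since
$n^{1+\alpha}e^{-cn/\overline K_n}\le e^{-(c-(1+\alpha)\kappa)n/\overline K_n}$,
inequality \eqref{e7} holds on all of $\M$ with probability at least $1-\pi_n$.
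On that event, for all $m$,
\[
(1-\delta-L\theta)R_{\mh}\le(1+\delta+L\theta)R_m+L\bar r_n/\theta+2u .
\]
The second term of \eqref{e7} converts this into the stated inequality.
\end{proof}

\subsection{Proofs related to V-fold procedures}

Put $q=1-1/V$. We treat both procedures as penalizations, indexed by
$\tau\in\{q,1\}$:
\[
\pen_q=\pen_{\rm VF},\qquad
\pen_1(m)=\frac1V\sum_jP_n^{(j)}\gamma(\sh_m^{(-j)})-P_n\gamma(\sh_m).
\]

\begin{prpstn}\label{pv}
Assume \textup{(\textbf{Ag})}. For every model and every $V$, w.h.p.,
\[
\pen_\tau\ge(1+\tau/q)v-L\Delta/n .
\]
Suppose also that \textup{(\textbf{Av})} holds, $V\ge V_0$, and
$K\le\kappa n/\ln n$ with $\kappa<1-1/V_0$. Then, with probability at least
$1-Le^{-x}-Le^{-n/(LK)}$,
\[
\pen_\tau\le(1+\tau/q)v+L\varepsilon .
\]
\end{prpstn}

\begin{proof}
\emph{Step 1: an exact formula.} Let $E_j$ be the coordinate projector on $I_j$,
and put
\[
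\Hb=\sum_jE_jHE_j,\qquad t_j=E_j(Y-\sh^{(-j)}),\qquad t=\sum_jt_j .
\]
Note that $0\preceq\Hb\preceq I$ and $\tr\Hb\le D$. By the normal equations,
$Y-t_j-\sh^{(-j)}$ is orthogonal to the range of $U$. Hence
$\sh-\sh^{(-j)}=Ht_j$ on the sample. Applying $E_j$ and summing over $j$ gives
$(I-\Hb)t=(I-H)Y$. Therefore $n\pen_1=|t|^2-|(I-\Hb)t|^2$.

Pythagoras' theorem for $P_n$ and for $P_n^{(-j)}$, together with
$\sum_jP_n^{(-j)}=VP_n$, gives
$n\pen_q=\sum_j\big(q|Ht_j|^2+|(I-E_j)Ht_j|^2\big)$. In both cases,
\begin{equation}\label{exact}
n\pen_\tau=t^\top\big[(1+\tau)\Hb-\Hb^2\big]t,\qquad (I-\Hb)t=(I-H)(b+\zeta).
\end{equation}
Fix $\mu_0\in[1/2,1)$. Let $f(\mu)=(1+\tau-\mu)/(1-\mu)^2$ on $[0,\mu_0]$, and
$f=f(\mu_0)$ on $[\mu_0,1]$. This function is nondecreasing, bounded and
Lipschitz, with constants depending only on $\mu_0$, and $qf(1/V)=1+\tau/q$. Set
$Q=(I-H)\Hb f(\Hb)(I-H)$. Since $(1-\mu)^2f(\mu)\le1+\tau-\mu$ on $[0,1]$,
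\begin{equation}\label{cap}
n\pen_\tau\ge(b+\zeta)^\top Q(b+\zeta),\quad
\text{with equality if }\|\Hb\|\le\mu_0 .
\end{equation}

\emph{Step 2: the trace of $Q\Sigma$.} Let $\Gamma=\sum_j\|HE_jH-H/V\|_F^2$. The
nonzero eigenvalues $\mu_l$ of $\Hb$ are those of the matrices $HE_jH$. So
$\sum_l(\mu_l-1/V)^2\le\Gamma$, and
\[
\|\Hb f(\Hb)-f(1/V)\Hb\|_1\le L\sum_l\mu_l|\mu_l-1/V|\le L\sqrt{D\Gamma}.
\]
The matrix $W=\Hb H-H/V=\sum_jE_j(HE_jH-H/V)$ has rank at most $D$ and
$\|W\|_F^2\le\Gamma$. Thus $\|W\|_1\le\sqrt{D\Gamma}$. Furthermore,
\[
(I-H)\Hb(I-H)=\Hb-H/V-W-W^\top+HW,
\]
and $\tr(\Hb\Sigma)=\tr(H\Sigma)$ because $\Sigma$ is diagonal. It follows that
$|\tr(Q\Sigma)-(1+\tau/q)\tr(H\Sigma)|\le L\sqrt{D\Gamma}$. By Lemmas \ref{folds},
\ref{design}(b) and \ref{quad}, w.h.p.,
\begin{equation}\label{two}
-L\Delta\le(b+\zeta)^\top Q(b+\zeta)-(1+\tau/q)nv\le2b^\top Qb+L\Delta .
\end{equation}
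Taking $\mu_0=1/2$ proves the lower bound.

\emph{Step 3: the upper bound.} Merge the blocks into at most $2V_0$ groups of at
most $\lfloor V/V_0\rfloor$ blocks. The complement of each group has at least
$(1-1/V_0)n$ points. Apply Lemma \ref{gram}(a) to these complements, with
$c(1-1/V_0)>\kappa$. Outside an event of probability $Le^{-n/(LK)}$, we get
$\|G\|\le3$ and $U^\top(I-E_j)U\succeq gI$ for every $j$.

On this event $U^\top E_jU\preceq(1-g/3)G$, that is, $\|\Hb\|\le1-g/3$. With
$\mu_0=1-g/3$, equality holds in \eqref{cap}. Also $H\preceq UU^\top/g$, so
\[
b^\top Qb\le L\big(b^\top\Hb b+|Hb|^2\big)
\le L\Big(\sum_j|U^\top E_jb|^2+|U^\top b|^2\Big).
\]
This is w.h.p.\ at most $Ln\varepsilon$ by Lemma \ref{gram}(b), and \eqref{two}
concludes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{cv} and \ref{vf}]
Put $R_m^\tau=B_m+(\tau/q)v_m$, so that $R_m\le R_m^\tau\le(\tau/q)R_m\le2R_m$.
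Let $m_0$ be a deterministic minimizer of $R_m^\tau$. With probability at least
$1-\pi_n$, inequality \eqref{e7} and the lower bound of Proposition \ref{pv} hold
on all of $\M$, and the upper bound holds at $m_0$. Then
$\crit(\mh)\le\crit(m_0)$ gives
\[
(1-L\theta)R_{\mh}\le(1+L\theta)R_{m_0}^\tau+L\bar r_n/\theta .
\]
Both theorems follow from the second term of \eqref{e7}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption (\textbf{H}) holds. Let $m_0$ minimize $R_m$. Then
$K_{m_0}\le LnR_*=o(n/\ln n)$. By \eqref{e7}, \eqref{e8} and Proposition \ref{pv},
its criterion and its loss are at most $LR_*$ with probability at least
$1-Ln^{-2}$.

Each of the three penalties is w.h.p.\ at least $2v_m-L\Delta_m/n$. By \eqref{e4}
and \eqref{e6}, the criterion and the loss of every $m$ are then at least
$v_m/2-LR_*$. So, for a large constant $L_1$, both $\mh$ and the oracle belong to
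the deterministic collection $\{m:v_m\le L_1R_*\}$. On it $K_m\le L_2nR_*$ for
some constant $L_2$. Apply Theorem \ref{raw} or \ref{vf} to this collection, with
$\theta=\min\{1/L,\sqrt{L_2R_*}+\sqrt{\bar r_n/R_*}\}$.
\end{proof}

\subsection{Proofs related to Section \ref{s5}}\label{p5}

\begin{proof}[Proof of Theorem \ref{conc}]
Let $y=b+\zeta$, and take $g$ from Lemma \ref{gram}. We have $np_2=y^\top Hy$.
The coefficient vector $\beta$ of $\sh-s_m$ solves $\sqrt n\,U\beta=Hy$. Hence
$np_1\ge y^\top(UU^\top)^+y$, where ${}^+$ is the pseudo-inverse, with equality
if $G$ is invertible.

Let $Q$ be obtained from $(UU^\top)^+$ by capping its eigenvalues at $1/g$. Then
$np_1\ge y^\top Qy$, with equality on $\{G\succeq gI\}$. For $\mu>0$,
\[
|\min(1/g,1/\mu)-1|\le g^{-1}\min(1,|\mu-1|).
\]
So w.h.p.\ $\|Q-H\|_1\le L\Delta$, by Lemma \ref{design}(c). Lemmas
\ref{design}(b) and \ref{quad}, applied to $Q$ and to $H$, give the lower bounds.
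On $\{G\succeq gI\}$, both $b^\top Qb$ and $b^\top Hb$ are at most
$g^{-2}|U^\top b|^2$. The same lemmas and Lemma \ref{gram} then give the upper
bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
By scaling, take $A=1$. Let $\delta$ be a small absolute multiple of $\eta$, and
let $k=\lceil\delta n\rceil$. Since $\ell(s_*,Ts)\le4$, we may assume
$n\ge1/\delta$. Then $n':=n-2k\ge(1-4\delta)n$. For $z\in\mathcal X$, define
\[
\widehat\Phi_t(z)=\sup\Big\{s(z)^2:\ s\in m,\ \sum_{i\le t}s(X_i)^2\le1\Big\}
\in[0,\infty],\qquad \chi_t=\frac{\widehat\Phi_t}{1+\widehat\Phi_t}\in[0,1].
\]
The function $\chi_t$ is nonincreasing in $t$. Moreover $\chi_{t-1}(X_t)$ is the
last diagonal entry of the hat matrix of $X_1,\dots,X_t$, since both equal
$\sup_{s\in m}s(X_t)^2/\sum_{i\le t}s(X_i)^2$, with $0/0=0$.

\emph{Step 1: w.h.p.,}
\begin{equation}\label{pilot}
P\chi_{2k}^2\le L_\eta(\Lambda+x)/n .
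\end{equation}
Let $(Z_t)$ be an adapted $[0,1]$-valued sequence with conditional means $\mu_t$.
Each of the inequalities
\[
\sum Z_t\le2\sum\mu_t+x,\qquad \sum\mu_t\le2\sum Z_t+2x
\]
fails with probability at most $e^{-x}$. This follows from Markov's inequality,
because the conditional mean of $e^{\pm Z_t}$ is at most
$\exp((e^{\pm1}-1)\mu_t)$.

Take $Z_t=\chi_{t-1}(X_t)^2$ for $k<t\le2k$. In the natural filtration its
conditional mean is $P\chi_{t-1}^2\ge P\chi_{2k}^2$. Now reverse time. Let
$\mathcal G_t$ be the $\sigma$-field of events of $X_1,\dots,X_{2k}$ that are
symmetric in the first $t$ variables. Then
$\mathcal G_t\subset\mathcal G_{t-1}$, and $Z_t$ is
$\mathcal G_{t-1}$-measurable. By exchangeability
$\E[Z_t\mid\mathcal G_t]=S_t/t$, where $S_t$ is the sum of the squared diagonal
entries of the hat matrix of $X_1,\dots,X_t$. Using one inequality in each
direction of time, w.h.p.,
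\[
kP\chi_{2k}^2\le4\sum_{k<t\le2k}S_t/t+4x .
\]
At sample size $t$, the quantity $\Lambda$ is at most $n/t\le1/\delta$ times its
value at sample size $n$. Apply Lemma \ref{design}(a) with $2x$ in place of $x$,
and take a union bound over $t$, using $ne^{-2x}\le e^{-x}$. W.h.p., all the
$S_t$ are at most $L(\Lambda/\delta+x)$. This proves \eqref{pilot}.

\emph{Step 2: a parametrization.} Condition on $X_1,\dots,X_{2k}$, and let $P'$
be the empirical measure of the other $n'$ points. Put
$\nu=\widehat\Phi_{2k}/\delta^2$ and $\mathcal X_0=\{\nu\le1\}$. Then
\begin{equation}\label{bad}
P(\mathcal X_0^c)+P(\nu^2\one_{\mathcal X_0})\le4\delta^{-4}P\chi_{2k}^2 .
\end{equation}
Let $e_1,\dots,e_d$ be a maximal orthonormal family in $m$ for the form
$\langle s,s'\rangle_0=\sum_{i\le2k}s(X_i)s'(X_i)$. A function of $m$ that
vanishes at $X_1,\dots,X_{2k}$ vanishes wherever $\widehat\Phi_{2k}$ is finite.
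So, on $\mathcal X_0$, we have $s=\sum_l\langle s,e_l\rangle_0e_l$ for all
$s\in m$, and $\widehat\Phi_{2k}=\sum_le_l^2$. For $\beta\in\mathbb R^d$ define
\[
f_\beta=\sum_l\big(\beta_l+\langle s_*,e_l\rangle_0\big)e_l-s_* .
\]
Given $s\in m$, take $\beta_l=\langle s-s_*,e_l\rangle_0$. By Bessel's inequality,
\begin{equation}\label{bessel}
s-s_*=f_\beta\ \text{ on }\mathcal X_0,\qquad
|\beta|^2\le\sum_{i\le2k}(s-s_*)^2(X_i).
\end{equation}

\emph{Step 3: smoothing.} Let $\psi(u)=(1-e^{-\delta u^2})/\delta$. It is a
concave increasing function of $u^2$, and
\begin{equation}\label{psi}
(1-2\delta)\min(u^2,4)\le\psi(u)\le\min(u^2,1/\delta),\qquad
\psi(u+w)\le2\psi(u)+2w^2 .
\end{equation}
Let $\xi$ be standard Gaussian, $0\le\nu\le1$ and $\varrho=(1+2\delta\nu)^{-1}$.
A Gaussian integral gives
\[
\E\psi(u+\sqrt\nu\xi)=c_\nu+\sqrt\varrho\,(1-e^{-\varrho\delta u^2})/\delta,
\qquad c_\nu=\E\psi(\sqrt\nu\xi)\in[0,\nu].
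\]
By concavity, $\varrho^{3/2}\ge1-3\delta$ and \eqref{psi},
\begin{equation}\label{smooth}
(1-3\delta)\psi(u)\le\E\psi(u+\sqrt\nu\xi)-c_\nu\le\psi(u),\qquad
\E\psi(u+\sqrt\nu\xi)^2\le\frac8\delta\psi(u)+24\nu^2 .
\end{equation}

Put $F_\beta=\psi(f_\beta)\one_{\mathcal X_0}$ and
$J_\beta=(P-P')F_\beta-\delta^2PF_\beta^2/2$. Since $e^{-y}\le1-y+y^2/2$ for
$y\ge0$, we have $\E\exp(\delta^2n'J_\beta)\le1$. Let
$\mathcal N_\beta=\mathcal N(\beta,\delta^{-2}I_d)$. Its Kullback--Leibler
divergence from $\mathcal N_0$ is $\delta^2|\beta|^2/2$. By Markov's inequality,
$\int\exp(\delta^2n'J)\,d\mathcal N_0\le e^x$ w.h.p. On that event, the
variational formula for the divergence gives
\[
\int J\,d\mathcal N_\beta\le\frac{|\beta|^2}{2n'}+\frac{x}{\delta^2n'}
\qquad\text{for all }\beta\in\mathbb R^d .
\]
If $\beta'$ has law $\mathcal N_\beta$ and $z\in\mathcal X_0$, then
$f_{\beta'}(z)$ is Gaussian with mean $f_\beta(z)$ and variance $\nu(z)$. So
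\eqref{smooth} yields
\[
(1-7\delta)PF_\beta\le P'F_\beta+\frac{|\beta|^2}{2n'}
+(P'-P)(c_\nu\one_{\mathcal X_0})+12\delta^2P(\nu^2\one_{\mathcal X_0})
+\frac{x}{\delta^2n'} .
\]
The third term on the right does not depend on $\beta$. By Bernstein's inequality
it is w.h.p.\ at most $P(\nu^2\one_{\mathcal X_0})+2x/n'$. For $\beta$ as in
\eqref{bessel}, the first two terms add up to at most $(n/n')P_n(s-s_*)^2$.
Finally, by \eqref{psi},
\[
\ell(s_*,Ts)\le P\min\{(s-s_*)^2,4\}\le(1-2\delta)^{-1}PF_\beta+4P(\mathcal X_0^c).
\]
Insert \eqref{bad} and \eqref{pilot}. The resulting leading constant is at most
$[(1-2\delta)(1-7\delta)(1-4\delta)]^{-1}\le1+\eta$.
\end{proof}

\subsection{Proofs related to Section \ref{s6}}

In (i) and (ii) we may decrease $\kappa$, so we assume $\kappa<1$. Let $X$ have
independent uniform coordinates in $[0,1]^{\mathbb N}$. Divide $[0,1]$ into
$N=2\lfloor\kappa n/(2\ln n)\rfloor$ equal cells. For $l\ge1$, let $m_l$ be the
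space of functions of the $l$-th coordinate that are constant on cells and
\emph{have mean zero}. Then $\Phi_{m_l}=D_{m_l}=N-1$.

If some cell is empty, the mean-zero constraint does not restrict the fitted
values. The estimator then equals the average response on each occupied cell, and
compensates on the empty ones.

\begin{proof}[Proof of Theorem \ref{neg}(i)]
Take $s_*=1$ and $\M=\{m_l:1\le l\le M\}$ with $M=\lfloor n^\alpha\rfloor$. All
the biases equal one, and Theorem \ref{conc} gives $\ell(s_*,\sh_{m_1})\to1$ in
probability.

Let $p_n=N(1-1/N)^n=n^{1-1/\kappa+o(1)}$. Then $p_n\to0$ and $Mp_n\to\infty$. By
the Bonferroni inequalities, a given model has an empty cell with probability
$(1+o(1))p_n$. These events are independent across models, so
$(1+o_\PP(1))Mp_n$ models have an empty cell. Each of them has $a=0$, hence
$\Rh=(N-1)/n$.

Both penalties are $o(1)$, by \eqref{e8}. So \eqref{e4} gives
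$\crit(\mh)\le o_\PP(1)$. Since the penalties are nonnegative, \eqref{e4} then
gives $\Rh_{\mh}=o_\PP(1)$. By \eqref{e5}, $d_n:=\|1-T\sh_{\mh}\|_2\to0$ in
probability. But $P\sh_{\mh}=0$ and $P(|\sh_{\mh}|>2)\le d_n^2$, so
\[
1=P(1-\sh_{\mh})\le d_n+d_n\|1-\sh_{\mh}\|_2 .
\]
Hence $\ell(s_*,\sh_{\mh})\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(ii)]
Recall that $q=1-1/V$. After decreasing $\kappa$, we are in one of two cases.

\emph{Case $1/(1+\alpha)<\kappa<q$.} Use the example of (i). The penalties
$\pen_\tau$ are nonnegative by \eqref{exact}. It is therefore enough to find a
model with an empty cell and with penalty at most $4N/n$.

Given that a specified cell of $m_l$ is empty, the sample is i.i.d.\ from the law
conditioned to avoid that cell. Under this law, $m_l$ is the full histogram model
on $N-1$ cells, with $K=N-1$ and no bias. By Proposition \ref{pv},
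$\pen_\tau(m_l)>4N/n$ has conditional probability $o(1)$. So the expected number
of models having both an empty cell and such a penalty is $o(Mp_n)$. Since
$(1+o_\PP(1))Mp_n$ models have an empty cell, a suitable model exists with
probability tending to one.

\emph{Case $q<\kappa<1$.} Let $\M=\{m_0,m_1\}$, where $m_0$ is the space of
constants. Let $s_*(x)=\operatorname{sign}(x_1-1/2)+\epsilon$, with
$0<\epsilon<C^{-1/2}$. Every constant has loss at least one, while
$\ell(s_*,\sh_{m_1})\to\epsilon^2$ by Theorem \ref{conc}. We show that $m_0$ is
selected.

Let $J$ be the set of cells missed by the points outside $I_1$. Its cardinality
has mean $n^{1-q/\kappa+o(1)}\to\infty$, and its variance is at most its mean. So,
with probability tending to one, $1\le\card J\le n^{1-q/\kappa+o(1)}$, while the
full sample misses no cell. The values of $\sh_{m_1}^{(-1)}$ on the cells outside
$J$ then add up to $\epsilon N+O(\card J)+O_\PP(\sqrt N)$. Its values $f_k$ on the
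cells of $J$ have the opposite sum, so
\[
\sum_{k\in J}f_k^2\ge\frac{(\epsilon N)^2}{2\card J}
\]
with probability tending to one. Each cell of $J$ contains a point of $I_1$, and
$|Y_i|\le3$. Thus $|t|^2/n\to\infty$ in probability. By \eqref{exact},
\[
n\pen_\tau(m_1)\ge\tfrac12|\Hb t|^2=\tfrac12|t-(I-H)Y|^2,
\]
so $\crit(m_1)\to\infty$, whereas $\crit(m_0)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(iii)]
Let $X$ be uniform on $[0,1]$. Take $D=D_n$ disjoint intervals of length $1/(cn)$.
Their union $S$ has length $p=D/(cn)$. Let $s_*=(c+c^2/2)^{1/2}\one_S$. Let $m_1$
be spanned by the indicators of the intervals, and $m_0$ by one function with
values $\pm1$ and zero integral over $S$. The Lindeberg ratios are $c$ and $1/n$,
and $\bar r_n=o(p)$. By \eqref{e7}, the criterion and the loss of $m_0$ are both
$(c+c^2/2+o_\PP(1))p$.

Let $n_k$ be the number of points in the $k$-th interval, and $\bar\zeta_k$ their
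average noise, taken to be zero if $n_k=0$. Any two counts converge to independent
copies of a Poisson variable $Z$ with mean $1/c$, and the variables
$n_k\bar\zeta_k^2$ have bounded fourth moments. Chebyshev's inequality gives, in
probability,
\[
\frac1D\sum_kn_k\bar\zeta_k^2\to1-e^{-1/c},\qquad
\frac1D\sum_k\bar\zeta_k^2\to\E[Z^{-1}\one_{Z\ge1}].
\]
The first limit shows that $\crit(m_1)/p\to c(1+e^{-1/c})$, so $m_1$ is selected
when $c$ is small. Truncation has no effect on the occupied intervals, so
$\ell(s_*,T\sh_{m_1})\ge pD^{-1}\sum_k\bar\zeta_k^2$. Finally,
\[
\E[Z^{-1}\one_{Z\ge1}]\ge\E\Big[\frac1{Z+1}+\frac1{(Z+1)(Z+2)}\Big]-\frac32e^{-1/c}
=c+c^2-O(e^{-1/c}).
\]
For small $c$ this exceeds $(1+c/3)(c+c^2/2)$.
\end{proof}

\appendix
\section{Appendix: auxiliary lemmas}

Here $m$ is any model and $x\ge1$. We use Bernstein's inequality in its martingale
form \cite{Fr}. If a centered martingale has increments bounded by $M$ and total
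conditional variance at most $\nu$, then its final absolute value is at most
$\sqrt{2\nu x}+Mx$ with probability at least $1-2e^{-x}$.

\begin{lmm}\label{design}
Let $\mu_1,\dots,\mu_D$ be the eigenvalues of $G$. W.h.p.,
\[
\text{\rm(a)}\ \sum_ih_i^2\le L(\Lambda+x),\qquad
\text{\rm(b)}\ |\tr(H\Sigma)-nv|\le L\Delta,\qquad
\text{\rm(c)}\ \sum_k\min(1,|\mu_k-1|)\le L\Delta .
\]
Only \textup{(b)} uses \textup{(\textbf{Ag})}; the other constants are absolute.
\end{lmm}

\begin{proof}
Put $\omega=\min(1,\Phi/n)$, so that $nP\omega^2\le\Lambda$. Obtain $U'$ from $U$
by setting to zero the $N$ rows with $\Phi(X_i)>n$, and define $G'$ and $H'$ from
$U'$. By Bernstein's inequality, w.h.p.,
\[
N\le\sum_i\omega(X_i)^2\le L(\Lambda+x),\qquad
|\tr G'-D|\le L(\Lambda+x),\qquad |\tr(U'U'^\top\Sigma)-nv|\le L(\Lambda+x).
\]
For the last two bounds, the summands are at most $L\omega(X_i)$, and the
truncation shifts the mean by at most $LP(\Phi\one_{\Phi>n})\le L\Lambda$.

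Let $\Xi=\tr(I-G')_+^2$. The matrix $I-\E G'$ lies between $0$ and $I$ and has
trace $P(\Phi\one_{\Phi>n})$. Therefore
\[
\E\Xi\le\|I-\E G'\|_F^2+\E\|G'-\E G'\|_F^2
\le P(\Phi\one_{\Phi>n})+P(\Phi^2\one_{\Phi\le n})/n=\Lambda .
\]
Deleting row $i$ lowers each ordered eigenvalue of $G'$, by at most $\omega(X_i)$
in total. So it changes $\Xi$ by at most $2\omega(X_i)$. The $i$-th increment of
the Doob martingale of $\Xi$ is thus at most $2\omega(X_i)+2P\omega$ in absolute
value. Hence $\Xi\le L(\Lambda+x)$ w.h.p.

(a) Since $G\succeq G'$, at most $4\Xi$ eigenvalues of $G$ are below $1/2$. Let
$H_0$ be the spectral projector of $UU^\top$ for the interval $(0,1/2)$. Then
$H\preceq2UU^\top+H_0$. As $h_i\le1$, this gives $h_i\le2\omega(X_i)+(H_0)_{ii}$.
So $\sum h_i^2\le8\sum\omega(X_i)^2+8\Xi$.

(b) We have
\[
\|H'-U'U'^\top\|_1\le\|G'-I\|_1=\tr G'-D+2\tr(I-G')_+
\le\tr G'-D+2\sqrt{D\Xi}\le L\Delta .
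\]
The ranges of $U$ and $U'$ share the subspace $U\ker(U-U')$, which has codimension
at most $N$ in each. So $\|H-H'\|_1\le2N$, and (b) follows.

(c) The matrix $G-G'$ has rank at most $N$, so the eigenvalue counting functions
of $G$ and $G'$ differ by at most $N$. The function $\min(1,|\mu-1|)$ has total
variation $2$ on $\mathbb R_+$. The sum in (c) is therefore at most
$\|G'-I\|_1+2N$.
\end{proof}

\begin{lmm}\label{quad}
Assume \textup{(\textbf{Ag})}. Let a vector $z$ and a matrix $Q\succeq0$ be
functions of the design, with $\|Q\|\le L$ and $\tr Q\le LD$. W.h.p.,
\[
-L\Delta\le(z+\zeta)^\top Q(z+\zeta)-\tr(Q\Sigma)\le2z^\top Qz+L\Delta .
\]
\end{lmm}

\begin{proof}
Given the design, the $\zeta_i$ are independent, centered and uniformly
sub-Gaussian. The Hanson--Wright inequality \cite[Theorem 1.1]{RV} gives, w.h.p.,
$|\zeta^\top Q\zeta-\tr(Q\Sigma)|\le L(\|Q\|_F\sqrt x+\|Q\|x)\le L\Delta$. The
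sub-Gaussian tail bound gives, w.h.p.,
$2|z^\top Q\zeta|\le L|Qz|\sqrt x\le z^\top Qz+Lx$.
\end{proof}

\begin{lmm}\label{gram}
\textup{(a)} For each $c\in(0,1)$ there is $g\in(0,1]$ with the following
property. If $E$ is a fixed coordinate projector of rank $n_1\ge n/2$, then
$\PP(U^\top EU\not\succeq gI)\le De^{-cn_1/K}$. Also,
$\PP(\|G\|>3)\le De^{-n/K}$.

\textup{(b)} Let $(E_j)$ be the coordinate projectors of a fixed partition of
$\{1,\dots,n\}$, possibly the trivial one. W.h.p.,
\[
\sum_j|U^\top E_jb|^2\le L\big(KB+\|b\|_\infty^2(x+x^2K/n)\big).
\]
\end{lmm}

\begin{proof}
(a) As in \cite{CDL}, we use the matrix Chernoff bound \cite[Theorem 1.1]{Tr}.
Consider a sum of independent positive semidefinite $D\times D$ matrices of norm
at most $M$, with mean $\mu I$. The probability that it has an eigenvalue below
$y\mu$ (if $y<1$), or above $y\mu$ (if $y>1$), is at most
$D(e^{y-1}y^{-y})^{\mu/M}$. Take $M=K/n$, with $y$ small for the first claim and
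$y=3$ for the second.

(b) Since $P(b\varphi_k)=0$ for all $k$, the vector $Z=(U^\top E_jb)_j$ is a sum
of $n$ independent centered vectors. Their norms are at most
$M=\|b\|_\infty\sqrt{K/n}$. Moreover $\E|Z|^2=P(b^2\Phi)\le KB$, and
$\nu:=\sup_{|u|=1}\E\langle Z,u\rangle^2\le\|b\|_\infty^2$. Talagrand's
inequality, in the form of \cite[Theorem 1.1]{KR}, gives
$|Z|\le2\E|Z|+L(\sqrt{\nu x}+Mx)$ w.h.p.
\end{proof}

\begin{lmm}\label{folds}
For every partition into $V$ equal blocks, w.h.p.,
\[
\Gamma=\sum_j\|HE_jH-H/V\|_F^2\le L(\Lambda+x).
\]
\end{lmm}

\begin{proof}
Expanding the squares gives $\Gamma=\sum_{i\sim k}H_{ik}^2-\tr(H)/V$, where
$i\sim k$ means that $i$ and $k$ lie in the same block. By exchangeability, the
law of $(\Gamma,\sum h_i^2)$ does not change if we assign each $i$ to the block
containing $\pi(i)$, where $\pi$ is an independent uniform permutation.

Condition on the design. Two distinct indices share a block with probability at
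most $1/V$, and $\sum_kH_{ik}^2=h_i$. So the conditional mean of $\Gamma$ is at
most $\sum h_i^2$. Exchanging $\pi(i)$ and $\pi(k)$ changes $\Gamma$ by at most
$2(h_i+h_k)$.

Reveal the $\pi(i)$ in order of decreasing $h_i$. Two possible values of $\pi(i)$
are coupled by one exchange with an index not yet revealed. Hence the martingale
increment at $i$ is at most $4h_i$ in absolute value. So w.h.p.\
$\Gamma\le L(\sum h_i^2+x)$, and Lemma \ref{design}(a) concludes.
\end{proof}

\end{document}
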